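\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\title{Julia and John, one basin at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RS}{\overline{\mathbb C}}
\newcommand{\Cr}{\mathcal C}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We prove that a Fatou component in the basin of an attracting cycle of a rational map is a John domain if and only if the boundary of the immediate basin contains no parabolic point and no recurrent critical point. Nothing is assumed about the topology of the component or about the other critical points. This contains the John criteria of Carleson, Jones and Yoccoz and of Mihalache.

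The main step is a version of Ma\~n\'e's theorem along the boundary of the basin, in which recurrent critical orbits may accumulate on that boundary.
\end{abstract}

\maketitle

\section{Introduction}

The shape of a Fatou component reflects the recurrence of critical orbits. Carleson, Jones and Yoccoz \cite{CJY} proved that the basin of infinity of a polynomial is a John domain exactly when the polynomial is semi-hyperbolic. Mihalache \cite{Mi} proved that all Fatou components of a semi-hyperbolic rational map are John domains, and showed that the converse fails for rational maps. Semi-hyperbolicity restricts every critical point of the Julia set, whereas the boundary of one component may be a small part of that set.

In Theorem \ref{thmMain} we give a necessary and sufficient condition for the John regularity of any component of an attracting basin of any rational map. In Theorem \ref{thmMane} we show that the same condition forces exponential shrinking of pullbacks along the boundary.

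Let $f$ be a rational map of degree $d\geq2$ with Julia set $J$. A point is \emph{recurrent} if it belongs to its own $\omega$-limit set. The map is \emph{semi-hyperbolic} if $J$ contains neither a parabolic periodic point nor a recurrent critical point. A domain $U\subset\RS$ is a \emph{John domain} if there are $z_0\in U$ and $\ve>0$ such that every $z\in U$ is joined to $z_0$ by a path in $U$ whose points $w$ satisfy
$$\dist(w,\pa U)\geq\ve\dist(w,z)$$
in the spherical metric.

Fix an attracting or super-attracting cycle $\mathcal O$. Let $X$ be the boundary of its immediate basin, that is, the union of the boundaries of the Fatou components that meet $\mathcal O$. A \emph{pullback of length $n$} of a disk $B$ is a component of $f^{-n}(B)$. We call it \emph{admissible} if it meets $X$.

Our results are the following.

\begin{thm}\label{thmMain}
A Fatou component $U$ in the basin of $\mathcal O$ is a John domain if and only if $X$ contains no parabolic periodic point and no recurrent critical point.
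\end{thm}

\begin{thm}\label{thmMane}
Suppose that $X$ contains no parabolic periodic point and no recurrent critical point. Then there are $r,A,\mu>0$ and $\la>1$ such that for all $y\in X$ and every admissible pullback $W$ of $B(y,r)$ of length $n$,
$$\diam W\leq A\la^{-n},\qquad \deg(f^n|_W)\leq\mu .$$
\end{thm}

Theorem \ref{thmMain} shows what replaces the converse of Mihalache's theorem.

\begin{coro}\label{corAll}
Suppose that $f$ has no parabolic cycle and no rotation domain. Then all Fatou components are John domains if and only if no recurrent critical point lies on the boundary of a Fatou component.
\end{coro}

For the basin of infinity of a polynomial $X=J$, and Theorem \ref{thmMain} is the criterion of \cite{CJY}. The closest earlier results on individual components concern Jordan domains. For maps whose Fatou components are Jordan domains, Qiu, Yang and Zeng \cite{QYZ} show that a periodic component is a quasidisk if its boundary avoids the parabolic points and the $\omega$-limit sets of \emph{all} recurrent critical points. For the basin of infinity of McMullen maps, Qiu, Wang and Yin \cite{QWY} use puzzles to obtain a quasicircle under the condition of Theorem \ref{thmMain}. Luo and Ntalampekos \cite{LN} characterize quasidisk components in the geometrically finite case.

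Ma\~n\'e's theorem \cite{Ma2} controls pullbacks only at points outside the $\omega$-limit sets of recurrent critical points. It does not give Theorem \ref{thmMane}, where these sets may meet $X$. We use instead the hyperbolic metric of the sphere punctured along an orbit. Inverse branches contract this metric up to an error caused by the critical points, and the errors turn out to be summable. The models are the distortion and smallest interval arguments of real dynamics (\cite{Ma1}, \cite{Sw}). The remaining obstruction is a set on which $f$ resembles a rotation. We show that such a set would trap orbits of the basin, an idea suggested by the quasi-invariant curves of P\'erez-Marco \cite{PM}.

\section{John regularity}

In this section we deduce Theorem \ref{thmMain} from Theorem \ref{thmMane}. The proof of the latter occupies the next two sections.

We place a point of $\mathcal O$ at $\infty$ and use the Euclidean metric, which is comparable to the spherical one near $J$. Set $\de(z)=\dist(z,J)$. The letter $A$ denotes constants that may change from line to line. We write $a\lesssim b$ for $a\leq Ab$, and $a\asymp b$ for $a\lesssim b\lesssim a$. If $E$ is a small connected set near $J$, each component of $f^{-1}(E)$ has diameter $\lesssim(\diam E)^{1/d}$, and it is a topological disk if $E$ is one.

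Our first tool is a standard distortion estimate, compare \cite{CJY} and \cite{Pr2}.

\begin{lem}\label{lemDist}
Let $W\subset\C$ be a simply connected pullback of $B(y,r)$ on which $F=f^n$ has degree at most $D$. Let $0<t<1$, let $W'\subset W$ be a component of $F^{-1}(B(y,tr))$ and let $z\in W'$. Then
$$\diam W'\leq h_D(t)\dist(z,\pa W),$$
where $h_D(t)\to0$ as $t\to0$ and $h_D(t)\leq A_D(1-t)^{-4D}$. If $y\in J$ and $z\notin J$, then also
$$\dist(z,\pa W)\leq 2r\,\de(z)/\de(F(z)).$$
\end{lem}

\begin{proof}
In uniformizing coordinates $F$ is a Blaschke product. Where its modulus is less than $t$, some factor has modulus less than $s=t^{1/D}$. So the hyperbolic diameter of $W'$ in $W$ is at most $h=2D\log\frac{1+s}{1-s}$. By Koebe's theorem we may take $h_D(t)=2(e^{2h}-1)$. For the second inequality, the Schwarz lemma shows that $F$ maps $B(z,u\dist(z,\pa W))$ into $B(F(z),2ru)$ for $u\leq 1$. When $2ru=\de(F(z))$, both disks lie in the Fatou set.
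\end{proof}

\begin{lem}\label{lemImage}
If a Fatou component $U$ is a John domain, then so is $f(U)$.
\end{lem}

\begin{proof}
Let $w$ lie on the John path of $z$. We need $|f(z)-f(w)|\lesssim\rho:=\de(f(w))$, and only small $\rho$ matters. Let $W'\subset W$ be the pullbacks of $B(f(w),\rho)$ and $B(f(w),\rho/t)$ containing $w$. The closure of $W'$ meets $J$, so
$$|z-w|\leq A\de(w)\leq A\,h_d(t)\dist(w,\pa W).$$
For a small fixed $t$ this gives $z\in W$, hence $|f(z)-f(w)|<\rho/t$.
\end{proof}

Let $p$ be the period of $\mathcal O$. The maps $f$ and $f^p$ have the same recurrent points \cite{Go}. So the condition on $X$ holds for $f$ if and only if it holds for $f^p$ on the boundary of each of the $p$ periodic components. The conclusion of Theorem \ref{thmMane} passes from $f^p$ to $f$, since fewer than $p$ further pullbacks only change the constants. In view of Lemma \ref{lemImage}, it is enough to prove both theorems for $p=1$. From now on $f(\infty)=\infty$, $\Om$ is the Fatou component of $\infty$, and $X=\pa\Om$.

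We next construct rays in $\Om$, as in \cite{Mi}. Let $V$ be a small round neighborhood of $\infty$ with $f(\overline V)\subset V$, and let $n(z)$ be the first entry time of $z\in\Om$ into $V$. The open sets $V_j=\{z\in\Om: n(z)\leq j\}$ are relatively compact in $\Om$ and exhaust it. Let $\Pi$ consist of $\infty$ and the orbits of the critical points of $\Om$. It is countable and compact, and lies in some $V_{j_0}$. Every point of $\Om\setminus V_{j_0}$ has an iterate in $E=\overline{V_{j_0+1}}\setminus V_{j_0}$. Fix $b\in E$. Join each point of $E\cup(f^{-1}(b)\cap\Om)$ to $b$ by a path of bounded length in a fixed compact subset of $\Om\setminus\Pi$.

A \emph{piece of index $j$} is a lift to $\Om$ of one of these paths by $f^j$. On such a piece $\ga$ we have $n(\cdot)=j+O(1)$, and Koebe's theorem gives
\begin{equation}\label{eqPiece}
\diam\ga\lesssim\de(w)\quad\text{for all }w\in\ga.
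\end{equation}
If $z\in\Om$ and $f^k(z)\in E$, successive lifting joins $z$ to $b$ by a \emph{ray} $\ga_k\cdot\ga_{k-1}\cdots\ga_0$, where $\ga_j$ is a piece of index $j$.

\begin{proof}[Proof of Theorem \ref{thmMain}]
Suppose first that the condition on $X$ holds, and let $f^l(U)=\Om$. Take $r$ from Theorem \ref{thmMane}, so small that the admissible pullbacks and their further pullbacks of length at most $l$ are topological disks.

By \eqref{eqPiece}, all pieces of some fixed index lie in disks $B(y,r)$ with $y\in X$. Pieces of larger index $j$ lie in admissible pullbacks of these disks, so they have diameter $\lesssim\la^{-j}$. Hence there is $j_1$ such that every concatenation $\ga_k\cdots\ga_{j_1}$ lies in a disk $B(y,r/2)$ with $y\in X$.

Let $z\in U$ be close to $\pa U$. Lift the ray of $f^l(z)$ to a path from $z$ to one of the finitely many preimages of $b$ in $U$. Let $w$ be a point of this path lying over a piece of index $j$. If $j<j_1$, then $w$ lies in a fixed compact subset of $U$. Otherwise $F=f^{l+j-j_1}$ maps the part of the path between $z$ and $w$ into some $B(y,r/2)$, and $\de(F(w))\gtrsim1$. Lemma \ref{lemDist} with $D=\mu d^l$ gives $|z-w|\lesssim\de(w)$. Thus $U$ is a John domain.

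\medskip
Conversely, suppose that $U$, and therefore $\Om$, is a John domain. The paths starting near a point $x\in X$ show that for all small $R$
\begin{equation}\label{eqCork}
\text{there is }z\in\Om\text{ with }|z-x|=R\text{ and }\de(z)\gtrsim R.
\end{equation}
If $x$ were parabolic, the Leau--Fatou flower theorem would give $\de(z)=o(|z-x|)$ as $z\to x$ in $\Om$. So $X$ contains no parabolic point.

A John domain is a H\"older domain: the quasi-hyperbolic distance from $z$ to a base point is $O(\log(1/\de(z)))$ near $X$, see \cite{GM}. The same then holds for the hyperbolic distance. By the Schwarz lemma, $n(\cdot)$ has bounded oscillation on hyperbolic balls of radius $1$, so $n(z)\lesssim\log(1/\de(z))$. The reverse bound holds because $f$ is Lipschitz on the sphere. So there are $\la>1$ and $0<\alpha\leq1$ with
\begin{equation}\label{eqHolder}
\de(z)\lesssim\la^{-n(z)}\lesssim\de(z)^\alpha\quad\text{for }z\in\Om\setminus V.
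\end{equation}

Suppose that $X$ contains a recurrent critical point $c$. Fix a large integer $m$, and let $\ve\to0$. Consider chains $W_0=B(y,\ve),W_1,\dots,W_n$ of admissible pullbacks, with $y\in X$ and $f(W_{k+1})=W_k$, such that at least $m$ of $W_1,\dots,W_n$ contain a critical point. Such chains exist, because every open set containing $c$ has a pullback of positive length containing $c$. Choose one with $n$ minimal.

We use Przytycki's shrinking neighborhoods \cite{Pr2}. Put $r=\sqrt\ve$ and $r_k=\frac r2(1+\frac1{k+1})$, and let $U_k\supset W_k$ be the pullback of $B(y,r_k)$ of length $k$. Let $\beta=\alpha/(2d)$. We claim that, for small $\ve$,
\begin{equation}\label{eqUk}
\diam U_k\leq r^\beta\la^{-\beta k}\quad(0\leq k\leq n),
\end{equation}
and that at most $m+m_0$ of $U_1,\dots,U_n$ contain a critical point, where $m_0$ depends only on $f$.

First, \eqref{eqUk} up to a given index implies the bound on the count up to that index. Let $k_0=\lceil\log(1/\ve)/(\beta\log\la)\rceil$. A critical point $c'$ in $U_k\cap U_{k+j}$ belongs to $X$ and satisfies $|f^j(c')-c'|\leq s:=r^\beta$. If $j>0$, then $f^j(B(c',2s))$ has spherical diameter at most $A^js^2$. This set is not contained in $B(c',2s)$, since $c'\in J$. So $j\gtrsim\log(1/\ve)$, as in \cite{Pr1}. Thus a bounded number $m_0$ of the $U_k$ with $k\leq k_0$ contain critical points. Next, $U_{k_0}$ lies in a disk of radius $\ve$ centered on $X$. By minimality of $n$, fewer than $m$ of the later $U_k$ contain critical points.

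To prove \eqref{eqUk}, take the ray of a point of $W_n\cap\Om$, and follow its image under $f^n$ until it leaves $B(y,r/4)$. By \eqref{eqPiece} and \eqref{eqHolder}, the pieces of the image with index above $A\log(1/r)$ have total diameter less than $r/16$. So we meet a piece of diameter $\gtrsim r/\log(1/r)$. This gives points $z_k\in U_k\cap\Om$ with $f(z_{k+1})=z_k$ and $\de(z_0)\gtrsim r/\log(1/r)$. By \eqref{eqHolder}, $\de(z_k)\lesssim\la^{-k}r^\alpha$. Assume \eqref{eqUk} up to $k<n$. Then $U_k$ is a topological disk on which $f^k$ has degree at most $D=d^{m+m_0}$. Lemma \ref{lemDist} gives
$$\diam f(U_{k+1})\leq A_D(k+1)^{8D}\log(1/r)\,\la^{-k}r^\alpha .$$
Taking $d$-th roots yields \eqref{eqUk} for $k+1$, provided that $\ve$ is small in terms of $m$. The claim follows.

Now $F=f^n|_{U_n}$ has fewer than $D$ critical values, and $r/\ve\to\infty$. So there are $\ve\leq\rho<\rho'\leq r/2$ with $\rho'/\rho\to\infty$ and no critical value in $\{\rho\leq|w-y|\leq\rho'\}$. The pullback of $B(y,\rho)$ containing $W_n$ is surrounded by an annulus on which $F-y=\varphi^e$, where $2^m\leq e\leq D$ and $\varphi$ is conformal onto a round annulus. Its modulus tends to infinity. Fix $x\in W_n\cap X$. The annulus contains $\{R/L<|z-x|<LR\}$ for some $R$ and some $L\to\infty$. The maps $\varphi(x+Rw)/\varphi(x+R)$ converge to the identity of $\C\setminus\{0\}$, as every limit is univalent, has winding number one and fixes $1$. Hence
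$$|F'(z)|\geq\frac e{2R}|F(z)-y|\quad\text{for }|z-x|=R.$$
Since $J$ is uniformly perfect \cite{MR}, the hyperbolic density of $\Om$ is comparable to $1/\de$ near $X$ \cite{BP}. At the point $z$ given by \eqref{eqCork}, the Schwarz lemma for $f^n:\Om\to\Om$ yields
$$R|F'(z)|\lesssim\de(z)|F'(z)|\lesssim\de(F(z))\leq|F(z)-y|,$$
with constants independent of $m$. Thus $2^m\lesssim1$, which is false for large $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corAll}]
By Sullivan's theorem and the classification of periodic components \cite{CG}, every Fatou component lies in an attracting basin. A recurrent point on its boundary has an iterate in the corresponding closed invariant set $X$, so it belongs to $X$. Apply Theorem \ref{thmMain}.
\end{proof}

\section{Univalent pullbacks}

Let $P_*$ consist of $\infty$ and a repelling cycle of period at least $2$. Fix a disk $\Delta$ containing the $1$-neighborhoods of $J$ and of the finite critical points. In this section $\Cr$ is a set of finite critical points, $\eta>0$ is small, and constants may depend on $f$ and $\eta$. The sets $P,P'\subset\RS$ are closed, contain $P_*$, and lie at distance at least $\eta$ from $\Cr$.

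Let $\rho_P$ be the density of the hyperbolic metric of curvature $-1$ on the components of $\RS\setminus P$. For distinct finite $a,b\in P$ we have the classical bounds (see \cite{BP})
\begin{equation}\label{eqRho}
\frac1{|z-a|\left(1+\left|\log\left|\frac{z-a}{b-a}\right|\right|\right)}\lesssim\rho_P(z)\leq\frac2{\dist(z,P)}.
\end{equation}
Let $G_P(z,c)$ be the minimal Green function of $2\rho_P^2-\nabla^2$ on $\RS\setminus P$, with singularity $-\log|z-c|$. It vanishes off the component of $c$. On that component it is the sum of $Q(t)$ over the hyperbolic distances $t$ from one lift of $z$ to all lifts of $c$ in the universal cover, where
$$Q(t)=\cosh t\,\log\coth(t/2)-1=O(e^{-2t})\quad(t\to\infty).$$
Put $G_P=\sum_{c\in\Cr}G_P(\cdot,c)$. We need four properties.

\begin{enumerate}
\item[(G1)] $G_P$ decreases when $P$ grows. Away from $\Cr$ it is bounded and subharmonic, so it obeys the maximum principle across isolated points of $P$.
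\item[(G2)] At distance at least $\eta$ from $\Cr$ we have $G_P\lesssim1$ and $|\nabla G_P|\lesssim\rho_PG_P$.
\item[(G3)] $G_P(z)\to0$ as $\dist(z,P)\to0$, uniformly in $P$ and $z\in\Delta$.
\item[(G4)] $\int G_P^{3/4}\rho_P^2\,dx\,dy\lesssim1$.
\end{enumerate}

The first two follow from the comparison principle and from Harnack's inequality in the universal cover. By (G1) and an affine change of variable, (G3) reduces to $P=\{0,1,\infty\}$ and $z\to0$, with $c$ in a compact set. There one compares with the supersolutions $A\ell^{-1/2}+\ve\ell$, where $\ell=\log(1/|z|)$. For (G4), use $(\sum Q)^{3/4}\leq\sum Q^{3/4}$ and $\int_0^\infty Q(t)^{3/4}\sinh t\,dt<\infty$.

The following is a Schwarz lemma with an error term, proved by Ahlfors' method.

\begin{lem}\label{lemSchwarz}
There is $a>0$ with the following property. Suppose that $f(P')\subset P$ and that all critical points outside $\Cr$ are mapped into $P$. If $\dist(z,\Cr)\geq\eta$ and $f(z)\notin P$, then
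$$\rho_{P'}(z)\leq(1+aG_{P'}(z))^{1/2}\rho_P(f(z))|f'(z)|.$$
\end{lem}

\begin{proof}
Write $\rho=\rho_{P'}$, $G=G_{P'}$ and $\sigma=\rho(1+aG)^{-1/2}$. Off $\Cr$,
$$\nabla^2\log\sigma=\rho^2-\frac{aG\rho^2}{1+aG}+\frac{a^2|\nabla G|^2}{2(1+aG)^2}\geq\sigma^2 .$$
Surround the points of $\Cr$ by closed disks of a fixed small radius less than $\eta/4$. On the doubled disks $\rho\lesssim1$, so $G\gtrsim1$ on the boundary circles of the original ones. On these circles also $(\rho_P\circ f)|f'|\geq(\rho_{P_*}\circ f)|f'|\gtrsim1$. Thus, for a large constant $a$, we have $\sigma\leq(\rho_P\circ f)|f'|$ on the circles.

Let $O$ be open and relatively compact in $\RS\setminus P$, and let $\sigma_O$ be the pullback by $f$ of its hyperbolic density. Consider $u=\log(\sigma/\sigma_O)$ on $f^{-1}(O)$ minus the disks, a set without critical points. We have $u\leq0$ on the circles, $u\to-\infty$ at $\pa f^{-1}(O)$, and $\nabla^2u\geq\sigma^2-\sigma_O^2$. So $u$ has no positive maximum, and $u\leq0$. Now let $O$ exhaust $\RS\setminus P$.
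\end{proof}

Fix $\kappa>0$, small in terms of $f$ and $\eta$. In particular $2\kappa\diam\Delta<\eta$.

\begin{lem}\label{lemCusp}
Let $y\in P\cap\Delta$ with $\dist(y,\Cr)\geq2\eta$, and let $R\leq\diam\Delta$. Suppose that $P$ meets $\pa B(y,R)$ and has at most $M$ points in $B(y,R)$. Let $S=\sup_{B(y,\kappa R)}G_P$. Then
\begin{equation}\label{eqMass}
S^{3/4}\leq A_M\int_{B(y,R)}G_P^{3/4}\rho_P^2\,dx\,dy.
\end{equation}
If $M=1$ and $y\notin P_*$, then with $P'=P\setminus\{y\}$ we also have
\begin{equation}\label{eqTele}
S\lesssim\sum_{c\in\Cr}\log\frac{\rho_P(c)}{\rho_{P'}(c)}.
\end{equation}
\end{lem}

\begin{proof}
The set $\{\kappa R<|z-y|<2\kappa R\}$ contains a concentric round annulus $\mathcal A$ whose width and distance to $P$ are at least $R/A_M$. On it $\rho_P\asymp1/R$ by \eqref{eqRho}. By (G1) and (G2), $S\leq A_M\inf_{\mathcal A}G_P$. This gives \eqref{eqMass}.

For \eqref{eqTele} let $w=\log(\rho_P/\rho_{P'})\geq0$ and $u=1-e^{-2w}$. Then $\nabla^2w=\rho_P^2u$, so $\nabla^2u\leq2(1-u)u\rho_P^2$. In other words,
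$$(2\rho_P^2-\nabla^2)u\geq2u^2\rho_P^2 .$$
A nonnegative supersolution dominates the Green potential of its source. Therefore
$$2w(c)\geq u(c)\geq\frac1\pi\int_{\mathcal A}G_P(\cdot,c)\,u^2\rho_P^2\,dx\,dy .$$
On $\mathcal A$, \eqref{eqRho} gives $\rho_{P'}/\rho_P=O(\kappa\log(1/\kappa))$, so $u\geq1/2$ there. Summing over $c$ proves \eqref{eqTele}.
\end{proof}

A \emph{backward orbit} is a sequence with $f(y_{k+1})=y_k$. We denote by $g_k$ the branch of $f^{-k}$ sending $y_0$ to $y_k$. The first proposition applies when the forward orbit of $y_0$ never returns near $y_0$.

\begin{prop}\label{propFree}
There is $\theta>0$, depending only on $f$ and $\eta$, with the following property. Suppose that $f(P)\subset P$ and that all critical points outside $\Cr$ are mapped into $P$. Let $y_0,\dots,y_n$ be a backward orbit in $J$ at distance at least $2\eta$ from $\Cr$, with $y_0\notin P$ and $f(y_0)\in P$. Then $g_1,\dots,g_n$ are univalent on $B(y_0,\theta\dist(y_0,P))$, with images of diameter at most $\eta$.
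\end{prop}

\begin{proof}
The $y_k$ are distinct and lie outside $P$. Put $P_{-1}=P$, $P_k=P\cup\{y_0,\dots,y_k\}$ and $R_k=\dist(y_k,P_{k-1})$. Then $f(P_{k+1})\subset P_k$. Let $W_k\ni y_k$ be the pullback of $W_0=B(y_0,\theta R_0)$, and let $\ell_k$ be the $\rho_{P_k}$-length of $\pa W_k$. Note that $\ell_0\leq2\pi/\log(1/\theta)$.

Suppose that $g_k$ is univalent near $\overline{W_0}$. Then $\overline{W_k}\cap P_k=\{y_k\}$. So $\pa W_k$ winds around $y_k$ but not around a point $b\in P_{k-1}$ with $|b-y_k|=R_k$. A short essential loop in $\C\setminus\{y_k,b\}$ lies deep in a cusp, and the winding numbers determine which one. So there is $\ell_*=\ell_*(\kappa)>0$ such that
\begin{equation}\label{eqDeep}
\ell_k\leq\ell_*\ \Longrightarrow\ \overline{W_k}\subset B(y_k,\kappa R_k).
\end{equation}
In that case $\diam W_{k+1}<\eta$, as $\kappa$ is small. So $\overline{W_{k+1}}$ avoids $\Cr$. It avoids the other critical points because $\overline{W_k}\cap P=\emptyset$. Hence $g_{k+1}$ is univalent near $\overline{W_0}$. Lemma \ref{lemSchwarz} and (G2) give $\ell_{k+1}\leq A_1\ell_k$ for a constant $A_1\geq1$.

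We prove $\ell_k\leq\ell_*/A_1$ by induction. If it holds up to $k$, then \eqref{eqDeep} applies up to $k+1$. By Lemma \ref{lemSchwarz} and \eqref{eqTele},
$$\log\frac{\ell_{k+1}}{\ell_0}\leq A\sum_{c\in\Cr}\sum_{j=1}^{k+1}\log\frac{\rho_{P_j}(c)}{\rho_{P_{j-1}}(c)}\leq A\sum_{c\in\Cr}\log\frac{2/\eta}{\rho_{P_*}(c)} .$$
The right side is a constant, so the induction continues if $\theta$ is small.
\end{proof}

The second proposition allows a bounded number of returns, and controls the pullbacks for a finite time. In it $\Cr$ is the set of all finite critical points.

\begin{prop}\label{propFew}
Let $N\subset\Delta$ be compact with $\dist(N,\Cr)\geq2\eta$. For each $M$ there is $r_M>0$ with the following property. Let $y_{-n},\dots,y_n$ be a backward orbit in $N\cap\overline\Om$ and let $r\leq r_M$. Suppose that $y_j\in B(y_0,2r)$ for at most $M$ indices $j$. Then $g_1,\dots,g_n$ are univalent on $B(y_0,r)$, with images of diameter at most $1/M$.
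\end{prop}

\begin{proof}
Constants may now depend on $M$, and $o(1)$ refers to $r\to0$, uniformly in the orbit. The case of bounded $n$ is clear, so let $n>M+1$. Put
$$P_k=P_*\cup\{y_j:k-n\leq j\leq n\}\quad(0\leq k\leq n).$$
Then $f(P_{k+1})\subset P_k$ and $P_n\subset P_k$. Choose a disk $W_0=B(y_0,r')$ with $r\leq r'\leq3r/2$, and a radial segment from $\pa W_0$ to a point $\zeta_0$ with $|\zeta_0-y_0|=\kappa r/16$. We can do this so that the union $\Gamma$ of $\pa W_0$ and the segment is at distance $\gtrsim r$ from $P_0$. Its $\rho_{P_0}$-length is then at most a constant $\ell$.

We show by induction that $g_k$ is univalent near $\overline{W_0}$ and that the $\rho_{P_k}$-length $\ell_k$ of $g_k(\Gamma)$ is at most $2\ell$. Assume this up to $k<n$, and write $W_j=g_j(W_0)$, $\zeta_j=g_j(\zeta_0)$.

First, $\dist(y_j,\pa W_j)=o(1)$ for $j\leq k$. Otherwise some fixed disk meeting $\Om$ would be mapped by iterates of $f$ into arbitrarily small disks centered on $N$. This is impossible for bounded iterates, and for unbounded ones because $f^j\to\infty$ in $\Om$. By Koebe's theorem $|\zeta_j-y_j|=o(1)$. Since $\ell_j\leq2\ell$, the lower bound in \eqref{eqRho} gives $\diam W_j=o(1)$. Consequently $g_{k+1}$ is univalent near $\overline{W_0}$ and $\diam W_{k+1}=o(1)$. Lemma \ref{lemSchwarz} and (G2) give $\ell_{k+1}\lesssim\ell$.

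By (G2) and (G1), $G_{P_j}\lesssim G_{P_n}(\zeta_j)$ on $g_j(\Gamma)$ for $j\leq k+1$. So Lemma \ref{lemSchwarz} yields
\begin{equation}\label{eqSum}
\log(\ell_{k+1}/\ell_0)\leq A\sum_{j\leq k+1}G_{P_n}(\zeta_j).
\end{equation}
List $y_0,\dots,y_n$ and the finite points of $P_*$, with repetitions. Let $R_j$ be the largest radius such that $B(y_j,R_j)$ contains at most $M+1$ terms of the list. No point lies in more than $6(M+1)$ of these disks. Indeed, among the disks that contain the point and have centers in a given sector of angle $\pi/3$ at it, the one with the farthest center contains all these centers.

If $y_i\in W_j$ with $0\leq i\leq n$, then $y_{i-j}\in W_0$. So $W_j$ contains at most $M+1$ terms of the list, and $R_j\geq\dist(y_j,\pa W_j)$. By Koebe's theorem $\zeta_j\in B(y_j,\kappa R_j)$. Now \eqref{eqMass} and (G4) give
$$\sum_jG_{P_n}(\zeta_j)^{3/4}\lesssim1 .$$
By (G3) the terms are uniformly $o(1)$. Hence the right side of \eqref{eqSum} is $o(1)$, and $\ell_{k+1}\leq2\ell$.
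\end{proof}

\section{Shrinking of components}

In this section $X$ contains no parabolic point and no recurrent critical point. We call $y\in X$ \emph{stable} if for every $\ve>0$ there is $r>0$ such that all admissible pullbacks of $B(y,r)$ have diameter less than $\ve$. Let $Z$ be the set of points of $X$ that are not stable. Clearly $f(Z)\subset Z$. Our aim is to show that $Z$ is empty.

\begin{lem}\label{lemBasic}
There are $\ve_0$ and $\mu$ with the following property. Let $y\in X$, and suppose that all admissible pullbacks of $B(y,2r)$ have diameter less than $\ve_0$. Then they are topological disks, mapped with degree at most $\mu$. The diameters of the admissible pullbacks of $B(y,r)$ tend to $0$ with their length, uniformly in such $y$. Moreover, $Z$ is closed.
\end{lem}

\begin{proof}
For small $\ve_0$, a chain of such pullbacks consists of topological disks and meets only critical points of $X$. It meets each of them at most once, since otherwise that point would return within $\ve_0$ of itself. This bounds the degree. By Lemma \ref{lemDist} all points of $X\cap B(y,r)$ are stable, so $Z$ is closed. By the same lemma, an admissible pullback of $B(y,r)$ of length $n$ and diameter $s$ yields a disk of radius $\gtrsim s$, centered on $J$, whose image under $f^n$ does not contain $J$. This bounds $n$ in terms of $s$.
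\end{proof}

\begin{lem}\label{lemNonrec}
Every non-recurrent point of $X$ is stable.
\end{lem}

\begin{proof}
Let $O(x)$ be the closure of $\{f^n(x):n\geq1\}$, and let $\Cr(y)$ be the set of critical points $c$ with $y\in O(c)$. Let $y\in X$ be non-recurrent, so that $y\notin O(y)$. We use induction on the cardinality of $\Cr=\Cr(y)$. Each $c\in\Cr\cap X$ is non-recurrent and satisfies $\Cr(c)\subset\Cr\setminus\{c\}$, so it is stable.

Let $P$ be the union of $P_*$, $O(y)$ and the sets $O(c)$ for critical $c\notin\Cr$. It is closed and forward invariant. It omits $y$, hence it omits $\Cr$. Given $\ve$, choose $\eta<\ve$ so small that
\begin{itemize}
\item $\dist(\Cr,P\cup\{y\})\geq2\eta$ and $\dist(\Cr\setminus X,X)>3\eta$;
\item for $c\in\Cr\cap X$, the admissible pullbacks of $B(c,3\eta)$ have diameter less than $\ve$.
\end{itemize}
Take a chain $W_k$ of admissible pullbacks of $B(y,r)$ and a backward orbit $y_k\in W_k$ of $y$. Let $k$ be the first index, if any, with $\dist(y_k,\Cr)<2\eta$. By Proposition \ref{propFree} and the Schwarz lemma, all earlier sets have diameter $O(r)$, uniformly in the chain. So for small $r$ we have $\diam W_j<\eta$ for $j\leq k$. Then $W_k\subset B(c,3\eta)$ for some $c\in\Cr\cap X$, and the later sets have diameter less than $\ve$.
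\end{proof}

Suppose from now on that $Z\neq\emptyset$. By Lemma \ref{lemNonrec} it contains no critical point. Let $\Cr$ be the set of all finite critical points, and put
$$N=\{z:\dist(z,Z)\leq\eta\}.$$
Here $\eta$ is so small that $\dist(Z\cup P_*,\Cr)\geq4\eta$ and that $f$ is finite and injective on $B(z,2\eta)$ for all $z\in N$.

Let $q\geq2$, $K>1$ and $t(z)=|f^q(z)-z|$. We call $z$ \emph{$(q,K)$-regular} if $z\in N$ and
\begin{equation}\label{eqReg}
0<t(z)<\eta,\qquad \frac1K<\frac{t(f^q(z))}{t(z)}<K,\qquad t(z)<K\min_{0<m<q}|f^m(z)-z|.
\end{equation}
This is how a rotation behaves at a closest return time $q$. We will see that for large $q$ regularity propagates along an orbit, which is incompatible with attraction to $\infty$.

The arguments below concern sequences of orbits and iterates. The symbols $O$, $o$ and $\asymp$ refer to the sequence, and are uniform in the position along the orbit. We say that $F$ is \emph{almost affine at $z$ on the scale $t$} if $F'/F'(z)\to1$ uniformly on $B(z,Lt)$ for every fixed $L$.

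The next lemma says that the ratio of two commuting near-translations cannot drift, however long the orbit is. It uses the usual quasiconformal construction of Fatou coordinates, see \cite{Sh}.

\begin{lem}\label{lemRigid}
Consider a sequence of orbit segments $z_i=f^i(z_0)$, $0\leq i\leq T$, and of iterates $F_1=f^{n_1}$, $F_2=f^{n_2}$ with $n_1,n_2\geq1$. Suppose that $u_i=F_1(z_i)-z_i\neq0$, and that $F_1',F_2'\to1$ on $B(z_i,L|u_i|)$ for every fixed $L$. Suppose also that the numbers $\omega_i=(F_2(z_i)-z_i)/u_i$ stay in a compact subset of $\{\re\omega<0\}$. Then $\omega_j-\omega_0\to0$ for some choice of $j>T-\max(n_1,n_2)$.
\end{lem}

\begin{proof}
Consider the equation $\varphi'=F_1(\varphi)-\varphi$. Its solution with $\varphi(\zeta^*)=z_i$ is eventually defined and univalent on any disk of fixed radius about $\zeta^*$, where $\varphi(\zeta)=z_i+u_i(\zeta-\zeta^*+o(1))$. There $F_1$ and $F_2$ lift to commuting maps
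$$\tilde F_1(\zeta)=\zeta+1+o(1),\qquad\tilde F_2(\zeta)=\zeta+\omega_i+o(1).$$
Start with $\zeta_0=0$ and $\varphi(0)=z_0$. Put $\zeta_{k+1}=\tilde F_1(\zeta_k)$ if $\re\zeta_k<0$, and $\zeta_{k+1}=\tilde F_2(\zeta_k)$ otherwise, continuing $\varphi$ at each step. Then $\varphi(\zeta_k)=z_{j_k}$ with $j_k$ increasing. We stop just before $j_k$ would exceed $T$. Both $\re\zeta_k$ and $\zeta_{k+1}-\zeta_k$ are bounded.

Fix a large $L$. Add successively the squares of half-side $2L$ centered at $\sqrt{-1}\,\im\zeta_k$. Each new square meets the rectangle formed by the previous ones in a convex set containing $\zeta_k$. So the local solutions and the lifts glue together on the final rectangle. Let $\mathcal R$ be the corresponding rectangle for half-side $L$.

For $w$ on the imaginary axis and $0\leq s\leq1$ put $\Psi(w+s)=(1-s)w+s\tilde F_1(w)$. Extend $\Psi$ to $\mathcal R$ by $\Psi(w+1)=\tilde F_1(\Psi(w))$. Then $\Psi-\mathrm{id}$ and its gradient are $o(1)$. The Beltrami coefficient of $\Psi$ is $1$-periodic. Extend it periodically to the horizontal strip spanned by $\mathcal R$, and by $0$ elsewhere. Let $\chi$ be a quasiconformal map of $\C$ with this coefficient and with $\chi(w+1)=\chi(w)+1$. By compactness of normalized quasiconformal maps, $\chi(w')-\chi(w)=w'-w+o(1)$ whenever $w'-w$ is bounded.

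The map $\Phi=\chi\circ\Psi^{-1}$ is holomorphic and $\Phi\circ\tilde F_1=\Phi+1$. As the lifts commute, $\Theta=\Phi\circ\tilde F_2\circ\Phi^{-1}-\mathrm{id}$ is $1$-periodic. It extends holomorphically to a horizontal strip whose edges are at distance at least $L/2$ from all the points $\Phi(\zeta_k)$. It is bounded there independently of $L$. By Fourier expansion, its values at these points differ by $O(e^{-\pi L})$. Finally $\Theta(\Phi(\zeta_k))=\omega_{j_k}+o(1)$, and $L$ is arbitrary.
\end{proof}

\begin{prop}\label{propTrap}
Fix $K_0>1$. If $q$ is large, there is no $z_0\in\Om$ such that $z_0,f(z_0),\dots,f^{5q}(z_0)$ are all $(q,K_0)$-regular.
\end{prop}

\begin{proof}
Suppose that such orbits $z_i=f^i(z_0)$ exist for a sequence $q\to\infty$. We pass to subsequences freely. Put
$$K=4K_0,\qquad F=f^q,\qquad v_i=z_{i+q}-z_i,\qquad t_i=|v_i|,\qquad\la_i=F'(z_i).$$
Since $z_i\to\infty$, there is a first index $T>5q$ such that $z_T$ is not $(q,K)$-regular.

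\smallskip\noindent
\emph{Step 1. For $0\leq i\leq T+q$ we have $t_i\to0$ and $|\la_i|\asymp1$, and the maps $f^k$, $0\leq k\leq q$, are uniformly almost affine at $z_i$ on the scale $t_i$.}

Let first $i+4q\leq T$, and let $j\in[i+q,i+2q)$ minimize $t_j$. By \eqref{eqReg}, any $q$ consecutive points with indices in $[i,i+4q)$ are $K^{-3}t_j$-separated. So $t_j\to0$, and for fixed $L$ the disk $B(z_j,2Lt_j)$ contains $z_l$ for a bounded number of these indices $l$. Apply Proposition \ref{propFew} with $y_0=z_j$ and $n=j-i$. For $i\leq l\leq j$, the branch $\psi_l$ sending $z_j$ to $z_l$ is univalent on $B(z_j,Lt_j)$, with image of diameter $o(1)$. Since $L$ is arbitrary, Koebe's theorem shows that $\psi_l$ is almost affine on the scale $t_j$.

We have $\psi_l(z_{j+q})=z_{l+q}$. This follows by downward induction on $l$, since both points lie in $B(z_l,2\eta)$, where $f$ is injective. Hence $t_l=(1+o(1))|\psi_l'(z_j)|t_j\to0$. So $f^k=\psi_{i+k}\circ\psi_i^{-1}$ is almost affine on the scale $t_i$, and $|\la_i|=(1+o(1))t_{i+q}/t_i\asymp1$. For bounded $k$ it follows that $z_{i+kq}=z_i+O(t_i)$ and $t_{i+kq}\asymp t_i$. This extends the statement to all $i\leq T+q$.

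\smallskip\noindent
\emph{Step 2. There is $\la$ such that $\la_i=\la+o(1)$ for $0\leq i\leq T+q$. If $\la\neq1$, then $F$ has a unique fixed point $p_i=z_i+O(t_i)$, and $f(p_i)=p_{i+1}$.}

Unless $\la_i\to1$ uniformly, we may assume $\la_{i^*}\to\la\neq1$ for some indices $i^*$. Whenever $|\la_i-\la|\leq|\la-1|/2$, Step 1 shows that $F$ has exactly one fixed point $p_i$ within $O(t_i)$ of $z_i$, and that
$$|p_i-z_i|\leq4t_i/|\la-1|.$$
Then $f(p_i)$ is a fixed point of $F$ with the same multiplier, within $8t_{i+1}/|\la-1|$ of $z_{i+1}$. The same holds at $z_{i-1}$ for the local preimage of $p_i$, which is fixed because $f$ is injective there. So we can proceed by induction from $i^*$ in both directions. No errors accumulate, since $\la_i=(1+o(1))F'(p_i)$ and $F'(p_i)$ does not depend on $i$.

\smallskip\noindent
\emph{Step 3. There is $0<m<q$ with $|z_{T+m}-z_T|\leq t_T/K$.}

We have $t_T\to0$ and $t_{T+q}/t_T\to|\la|\in[1/K_0,K_0]$. So it is enough to show that $z_T\in N$. If not, $z_{T-q}\in N$ and $z_T$ converge to a point $w\in\overline\Om$ with $\dist(w,Z)=\eta$. As $F\to\infty$ locally uniformly in $\Om$, we have $w\in X$, so $w$ is stable. Pull back a small fixed disk about $w$ along $z_{T-q},\dots,z_T$. The pullbacks are admissible, small, and meet $N$, so they are univalent. By Lemma \ref{lemBasic} the diameter of the last one tends to $0$. Thus $|\la_{T-q}|\to\infty$, contrary to Step 1.

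\smallskip\noindent
\emph{Step 4. The ratios $\tau_i=(z_{i+m}-z_i)/v_i$ drift slowly by a definite amount.}

By Step 1, for $i\leq T$,
\begin{equation}\label{eqSlow}
\tau_i=O(1)\ \Longrightarrow\ \tau_{i+k}=\tau_i+o(1)\quad(0\leq k\leq q).
\end{equation}
Conversely, let $i+q\leq T$ and $\tau_{i+q}=O(1)$. Then $|z_{i+m}-z_i|\lesssim\max(t_i,t_{i+m})$. Apply Steps 1 and 2 at whichever of these two points has the larger scale. We get $z_{i+m+q}-z_{i+q}=(\la+o(1))(z_{i+m}-z_i)$, and so $\tau_i=\tau_{i+q}+o(1)$.

Now $|\tau_T|\leq1/K$, while $|\tau_i|>4/K$ for $i<q$. Going back from $T$ in steps of $q$, we find $i_0$ with $|\tau_{i_0}|\geq2/K$ and $|\tau_i|\leq3/K$ for all $i\in[i_0,T]$. Put $H=f^m$. On this interval
\begin{equation}\label{eqH}
H'(z_i)=(1+o(1))\frac{v_{i+m}}{v_i}=1+(\la-1)\tau_i+o(1).
\end{equation}

\smallskip\noindent
\emph{Step 5. Such a drift is impossible.}

Suppose that $\la\neq1$. Then $H(p_i)$ is a fixed point of $F$ within $O(t_i)$ of $z_i$, so $H(p_i)=p_i$. The multiplier $H'(p_i)$ does not depend on $i$. By \eqref{eqH}, $\tau_T-\tau_{i_0}\to0$, a contradiction.

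Suppose that $\la=1$. On the scale $t_i$, the maps $F$ and $H$ are asymptotic to the translations by $v_i$ and $\tau_iv_i$. Let $m/q\to\alpha$. By \eqref{eqSlow} we can choose $i_1\in[i_0,T]$ with $\tau_{i_1}\to\tau$, where $1/K<|\tau|<2/K$ and $\tau\neq\alpha$. There are integers $a_1,b_1,a_2,b_2$ such that
$$a_1+b_1\alpha>0,\qquad a_2+b_2\alpha>0,\qquad\re\Lambda(\tau)<0,\quad\text{where }\Lambda(x)=\frac{a_2+b_2x}{a_1+b_1x}.$$
Indeed, if $\tau$ is real, take $(a_1,b_1)=(1,0)$ and use $\tau\neq\alpha$. Otherwise the points $a+b\tau$ with real $a,b$ and $a+b\alpha>0$ fill an open half-plane, which contains two lattice vectors making an obtuse angle. The map $\Lambda$ is not constant, since $\Lambda(\alpha)>0$.

Fix a small $\ve>0$, and let $i_2\in(i_1,T]$ be the first index with $|\tau_{i_2}-\tau|\geq\ve$. For $k=1,2$ the integer $n_k=a_kq+b_km$ is positive and $O(q)$. Near $z_i$ we have $f^{n_k}=F^{a_k}H^{b_k}$, where negative powers are local inverses. So $f^{n_k}$ is asymptotic to the translation by $(a_k+b_k\tau_i)v_i$. Lemma \ref{lemRigid} applies on $[i_1,i_2]$, with $\omega_i=\Lambda(\tau_i)+o(1)$. It gives $j=i_2-O(q)$ with $\tau_j\to\tau$. By \eqref{eqSlow} also $\tau_{i_2}\to\tau$, a contradiction.
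\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMane}]
Suppose that $Z\neq\emptyset$, and let $Y$ be a minimal nonempty compact invariant subset of $Z$. By hypothesis $Y$ is not a parabolic cycle.

If $Y$ is a repelling cycle, the pullbacks of a small disk stay small while they follow the cycle. The first admissible one that leaves it is close to a strictly preperiodic point of $X\cap f^{-1}(Y)$. That point is stable by Lemma \ref{lemNonrec}. So the points of $Y$ are stable, a contradiction.

Let $Y$ be an irrationally indifferent cycle of period $p$ and multiplier $\la$. There are arbitrarily large $k$ with $|\la^k-1|<|\la^j-1|$ for $0<j<k$. All points of $\Om$ close enough to $Y$ are $(kp,2)$-regular. This contradicts Proposition \ref{propTrap}.

It remains to treat the case where $Y$ has no periodic point. The numbers $s_q=\min_{x\in Y}|f^q(x)-x|$ are positive and have lower limit $0$. Let $q\to\infty$ through values such that $s:=s_q<s_m$ for all $0<m<q$. Put $F=f^q$, and choose a two-sided orbit in $Y$ with $x_{i+1}=f(x_i)$ and $|x_q-x_0|=s$. Any $q$ consecutive points of it are $s$-separated. By Proposition \ref{propFew}, the inverse branches of length at most $q$ along this orbit are almost affine on the scale $s$, with images of diameter $o(1)$. Let $\la=F'(x_0)$. If $|\la|\leq1/2$, then $F$ maps $B(x_0,3s)$ into itself, which is impossible as $x_0\in J$. After passing to a subsequence, two cases remain.

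\smallskip
\emph{Case $|\la|\asymp1$.} Then $F$ is almost affine at $x_0$ on the scale $s$. For bounded $k\geq0$ we get $x_{kq}=x_0+O(s)$ and $t(x_{kq})\asymp s$. Let $j=(k+1)q$ and $kq\leq i\leq j$. The branch $\psi$ sending $x_j$ to $x_i$ is the local inverse of $F$ followed by $f^{i-kq}$. So it sends $x_{j+q}$ and $x_{j+2q}$ to $x_{i+q}$ and $x_{i+2q}$. Hence
$$t(x_i)\asymp t(x_{i+q})\asymp s|\psi'(x_j)|\to0 .$$
For $0<m<q$ the point $x_{i+m}$ is not in $\psi(B(x_j,s))$, so $|x_{i+m}-x_i|\geq s|\psi'(x_j)|/4$. Thus $x_0,\dots,x_{5q}$ are $(q,K_0)$-regular with $K_0$ independent of $q$. The same holds for the orbit of a point of $\Om$ close enough to $x_0$. This contradicts Proposition \ref{propTrap}.

\smallskip
\emph{Case $|\la|\to\infty$.} We show that $x_0$ is stable. Let $\psi_k$ be the branch sending $x_q$ to $x_{q-k}$. The contraction $\psi_q$ has a fixed point $p=x_0+o(s)$ and maps $B=B(p,s/10)$ into itself. The cycle of $p$ is repelling and lies within $o(1)$ of $Y$.

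Suppose that $\psi_k(p)\in B$ for some $0<k<q$. Since $|\psi_k(x_q)-x_0|\geq s$, we get $|\psi_k'(p)|\geq4/5$. Then $x_0=\psi_k(z)$ for some $z\in B(p,s/5)$. This gives $|f^k(x_0)-x_0|<s$, which is false. So if $P$ is the union of $P_*$ and the cycle of $p$, then $P\cap B=\{p\}$ for large $q$.

Consider a backward orbit $y_0=p,y_1,\dots$ in $N$, with branches $g_k$. While it follows the cycle, the $g_k$ are univalent on $B$ and have small images. If $y_k$ is the first point off the cycle, $g_k$ is still univalent on $B$, and $g_k(B)$ avoids $P$. Thus $\dist(y_k,P)\geq s|g_k'(p)|/40$, and Proposition \ref{propFree} applies at $y_k$. So there is $\theta'>0$, independent of $q$ and of the backward orbit, such that all branches are univalent on $B'=B(p,\theta's)$. Decreasing $\theta'$, we make their images, and the components of the preimages of these images, of diameter less than $\eta/2$.

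Fix $q$ so large that $x_0\in B(p,\theta's/2)$. Let $W_k$ be a chain of admissible pullbacks of a small disk $B(x_0,r)$. Choose a backward orbit $y_k$ of $p$ in the pullbacks of $B'$ that contain the $W_k$. Up to and including the first $k$ with $y_k\notin N$, the diameters of the $W_k$ tend to $0$ with $r$, uniformly in the chain. If there is such a $k$, then $W_k$ meets $\{y\in X:\dist(y,Z)\geq\eta/2\}$. This is a compact set of stable points, so the later pullbacks are uniformly small too. Hence $x_0$ is stable, a contradiction.

\smallskip
We have shown that $Z=\emptyset$. By compactness, the hypothesis of Lemma \ref{lemBasic} holds with one $r$ for all $y\in X$. Let $D_n$ be the supremum of the diameters of the admissible pullbacks of length $n$ of the disks $B(y,r)$. Choose $t$ with $h_\mu(t)\leq1/2$, and then $n_0$ with $D_{n_0}<tr$. If $W$ is admissible of length $n+n_0$, then $f^n(W)\subset B(y',tr)$ for some $y'\in X$. Lemma \ref{lemDist} gives $D_{n+n_0}\leq D_n/2$, which completes the proof.
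\end{proof}

\section{Further remarks}

The first half of the proof of Theorem \ref{thmMain} uses only the conclusion of Theorem \ref{thmMane}. So that conclusion is equivalent to the condition on $X$, and also to the John regularity of one, or of every, component of the basin.

The restriction to attracting basins cannot be dropped from Theorem \ref{thmMain}. The Fatou components of $z+1/z$ are half-planes with a parabolic point on their boundary. The matings of Yampolsky and Zakeri \cite{YZ}, used in \cite{Mi}, have Siegel quasidisks with recurrent critical points on their boundaries. We give no criterion for parabolic basins or rotation domains.

For semi-hyperbolic maps the John constant can be chosen independently of the component \cite{Mi}. We do not claim this in the generality of Theorem \ref{thmMain}. Our constant depends on the preperiod of $U$, because pullbacks that have left $X$ may meet recurrent critical points.

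\end{document}
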